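# The sharp range of rigidity for Serrin's problem on weighted cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accornero and Ciraolo proved a Serrin-type theorem on cones with a power weight. They assumed nonnegative Bakry–Émery curvature and extra regularity of the solution and of the domain. We prove rigidity in a strictly larger range, up to and including the Felli–Schneider threshold, where this curvature is negative. The result holds for arbitrary bounded open sets and for non-spherical links. We show that the threshold is optimal. We also show that rigidity fails in Euclidean space with weight $|x|^\alpha$ for all small $\alpha\ne0$.

## 1. Introduction

Let $(\Sigma,g_\Sigma)$ be a closed connected Riemannian manifold of dimension $d=n-1\ge2$. On the cone $\mathcal C=(0,\infty)\times\Sigma$, which does not contain its vertex, put
$$g=dr^2+r^2g_\Sigma,\qquad d\mu=r^\alpha dV_g,\qquad L=\Delta_g+\frac\alpha r\partial_r,$$
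and write $N=n+\alpha$, $D=N-1$.

A **Serrin pair** consists of a nonempty bounded open set $\Omega\subset\mathcal C$ and a bounded function $u\in C^2(\Omega)$ such that, for some $c>0$,
$$Lu=-N\ \text{ in }\Omega,\qquad u\to0\ \text{ and }\ |\nabla u|\to c\ \text{ at each point of }\partial\Omega. \tag{1}$$
The boundary is taken in $\mathcal C$, so nothing is prescribed at the vertex. The factor $N$ is only a normalization, and $u$ is smooth by elliptic regularity.

The **model case** is $\mathbb R^n\setminus\{0\}$ with metric $|x|^{-2\gamma}|dx|^2$, $\gamma<1$, and weight $d_g(x,0)^\alpha$. Here $r=|x|^{1-\gamma}/(1-\gamma)$, and $\Sigma$ is the round sphere of radius $1-\gamma$.

### Previous results

Accornero and Ciraolo [1, Theorem 1.2] proved that, in the model case, a finite-energy Serrin pair is radial and $\Omega$ is a centred ball, provided that $n\ge3$, $\alpha>0$ and
$$\gamma\ge\gamma_1:=1-\sqrt{\frac{n-2}{n+\alpha-2}}.$$
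They also assume that $\Omega$ is connected, that its boundary is $C^{1,s}$ and stays away from the origin, and that
$$|\nabla u|^2\in L^\infty(\Omega),\qquad \nabla|\nabla u|^2\in L^2(\Omega,\mu). \tag{2}$$

The $N$-Bakry–Émery tensor of the cone vanishes in the radial direction. In the angular directions it equals $\mathrm{Ric}_\Sigma-(N-2)g_\Sigma$. Thus $\gamma\ge\gamma_1$ says exactly that this tensor is nonnegative. The same sign condition underlies [1, Theorem 1.1], on domains with compact closure, and the corresponding result in [3].

Andrade, Freitas and Sindeaux [2], working with homogeneous weights in Euclidean space, weakened it to $\int u\,\mathrm{Ric}^N(\nabla u,\nabla u)\,d\mu\ge0$. In the model case with $\gamma<\gamma_1$, that condition amounts to assuming that $u$ is radial.

The curvature barrier has been passed for two related problems. Dolbeault, Esteban and Loss [5] reached the Felli–Schneider threshold [8] for the Caffarelli–Kohn–Nirenberg equation. Fan, Li and Zhang [7] reached it for weighted isoperimetric minimizers, using symmetrization and stability to reduce to radial graphs. Neither result covers (1), whose domains need not be minimizing, stable or star-shaped.

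### New results

**Theorem A.** *Let $n\ge3$ and $\alpha>0$, and suppose that*
$$\mathrm{Ric}_\Sigma\ge\rho\,g_\Sigma,\qquad \rho:=\frac{(d-1)D}{d}=N-2-\frac{\alpha}{n-1}. \tag{3}$$
*Then every Serrin pair is $\Omega=\{r<c\}$, $u=(c^2-r^2)/2$. In the model case this holds whenever*
$$\gamma\ge\gamma_*:=1-\sqrt{\frac{n-1}{n+\alpha-1}}.$$

Since $\gamma_*<\gamma_1$, this strictly enlarges the range of [1, Theorem 1.2] for every $n\ge3$ and $\alpha>0$. It also removes (2), connectedness, all boundary regularity, and the requirement that the boundary avoid the vertex. On these cones it gives the nonexistence conclusion of [1, Theorem 1.1] under a weaker curvature bound.

The threshold $\gamma_*$ cannot be lowered.

**Theorem B.** *For every $n\ge3$ and $\alpha>0$ there is $\gamma_0<\gamma_*$ such that the model case has a non-radial Serrin pair for each $\gamma\in(\gamma_0,\gamma_*)$.*

Rigidity in $(\mathbb R^n,|x|^\alpha dx)$ is posed as an open problem in [1], where a counterexample is given only for $\alpha=1-n$.

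**Theorem C.** *For every $n\ge3$ there is $\alpha_0>0$ such that the model case with $\gamma=0$ has a non-radial Serrin pair whenever $0<|\alpha|<\alpha_0$.*

In Theorems B and C, $\Omega\cup\{0\}$ is a star-shaped $C^{2,1/2}$ domain other than a centred ball, and $u\in W_0^{1,2}(\Omega,\mu)\cap L^\infty$. We do not assert (2) for these examples, so optimality refers to Theorem A as stated. We do not treat $n=2$, and we do not claim counterexamples for every $\gamma<\gamma_*$.

### Method

As in [1], we use Weinberger's function $P$ [11] and the identity $\int u\,LP\,d\mu=0$. The weak boundary conditions are treated in the spirit of Garofalo and Lewis [9].

In the new range $LP$ need not have a sign. The new idea is to integrate it over the level sets of $u/r^2$, viewed in the cylinder $\mathbb R\times\Sigma$. This reduces the problem to an inequality for arbitrary hypersurfaces, Proposition 1. We prove that inequality by adding a suitable divergence, a device used on spheres in [5, 7].

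In Sections 2–4 we assume $\alpha>0$ and (3), so $D>d\ge2$.

## 2. An inequality for hypersurfaces in the cylinder

Give $\mathbb R\times\Sigma$ the metric $\bar g=dt^2+g_\Sigma$. Let $M$ be a smooth hypersurface without boundary, with unit normal $\nu$, shape operator $A=\bar\nabla\nu$ and mean curvature $H=\operatorname{tr}A$. Set
$$q=\langle\nu,\partial_t\rangle,\qquad T=\partial_t-q\nu,\qquad s=|T|=\sqrt{1-q^2}.$$
Then $\mathcal R:=\mathrm{Ric}_{\bar g}(\nu,\nu)\ge\rho s^2$. Define
$$Q=|A|^2-\frac{H^2}{D}+\mathcal R-(D-1)s^2 .$$

**Proposition 1.** *For every $\varphi\in C_c^\infty(M)$,*
$$\int_M\big(|\nabla\varphi|^2+Q\varphi^2\big)e^{(D+2)t}\ \ge\ \frac{3\alpha}{4D}\int_M s^4\varphi^2e^{(D+2)t}.$$

*Proof.* All derivatives are taken on $M$. Since $\partial_t$ is parallel in the cylinder,
$$\nabla t=T,\qquad\nabla q=AT,\qquad\nabla T=-qA .$$
The Codazzi equation and $\mathrm{Ric}_{\bar g}(\partial_t,\cdot)=0$ give
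$$\langle\operatorname{div}A-\nabla H,T\rangle=\mathrm{Ric}_{\bar g}(T,\nu)=-q\mathcal R.$$
Hence
$$\operatorname{div}(HT-AT)=q\,(\mathcal R+|A|^2-H^2). \tag{4}$$

Put
$$a=\frac\alpha D=1-\frac dD,\qquad\theta=\frac a{d-1},\qquad\beta=\frac{D+2}{d+2},$$
so that $0<\theta\le a<1<\beta$. Define
$$Y=\theta q\,(HT-AT)+a\beta s^2T,$$
$$W=Q+\operatorname{div}Y+(D+2)\langle Y,T\rangle-|Y|^2 .$$
Integrating $\operatorname{div}(e^{(D+2)t}\varphi^2Y)$ gives
$$\int_M(|\nabla\varphi|^2+Q\varphi^2)e^{(D+2)t}=\int_M(|\nabla\varphi+\varphi Y|^2+W\varphi^2)e^{(D+2)t}.$$
It therefore suffices to prove $W\ge\frac34as^4$ pointwise.

At a given point, choose a unit tangent vector $e_1$ with $T=se_1$. With respect to $\mathbb Re_1\oplus e_1^\perp$, write
$$A=\begin{pmatrix}y+\delta&b^{\mathsf T}\\ b&yI+A_0\end{pmatrix},\qquad\operatorname{tr}A_0=0.$$
Then $H=\delta+d\,y$. Set
$$S=2\delta y+d\,y^2-\frac Dd s^2,\qquad E=2|b|^2+|A_0|^2+\mathcal R-\rho s^2\ \ge\ 2|b|^2.$$
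Using $\rho-(D-1)=-aD/d$ and $\theta\rho=aD/d$, we find
$$Q=\Big(1-\frac1D\Big)\delta^2+aS+E,\qquad \theta(\mathcal R+|A|^2-H^2)=-aS+\theta E.$$
We also have
$$\begin{aligned}
\langle\nabla q,HT-AT\rangle&=s^2\big((d-1)(\delta y+y^2)-|b|^2\big),\\
\operatorname{div}(s^2T)&=-qs^2\big(3\delta+(d+2)y\big),\\
Y&=as(qy+\beta s^2)e_1-\theta qs\,b .
\end{aligned}$$
Insert these formulas and (4) into $W$. The terms $(D+2)as^2qy$ and $-(d+2)\beta as^2qy$ cancel, leaving
$$\begin{aligned}
W={}&\Big(1-\frac1D\Big)\delta^2+3as^2\delta\,(y-\beta q)\\
&+as^2\Big[(d+1)y^2+\Big((d+2)\beta^2-\frac Dd\Big)s^2-a(qy+\beta s^2)^2\Big]\\
&+(1+\theta q^2)E-(\theta+\theta^2q^2)s^2|b|^2 .
\end{aligned}$$

The third line is nonnegative, since $E\ge2|b|^2$ and $\theta<1$. Since $1-1/D\ge a$, the first line is at least $-\frac94as^4(y-\beta q)^2$. In the second line we use $D/d\le\beta^2$, which follows from
$$d(D+2)^2-D(d+2)^2=(D-d)(dD-4)\ge0.$$
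Therefore
$$W\ge as^2\Big[(d+1)(y^2+\beta^2s^2)-\tfrac94s^2(y-\beta q)^2-(qy+\beta s^2)^2\Big].$$
Finally, $q^2+s^2=1$ gives
$$s^2(y-\beta q)^2+(qy+\beta s^2)^2=y^2+\beta^2s^2.$$
Thus $W\ge a(d-\frac54)s^2(y^2+\beta^2s^2)\ge\frac34as^4$. ∎

## 3. A gradient estimate and an integral identity

Let $(\Omega,u)$ be a Serrin pair and put $h=u+r^2/2$, so that $Lh=0$. With $t=\log r$ we have $g=r^2\bar g$ and
$$\bar L:=r^2L=\partial_t^2+(D-1)\partial_t+\Delta_\Sigma .$$
By (1) and compactness, $|\nabla u|$ is bounded on $\Omega\cap\{r\ge\varepsilon\}$ for each $\varepsilon>0$.

**Lemma 2.** *In $\Omega$ we have $u>0$ and $|\nabla u|^2\le C/r$.*

*Proof.* We use the following maximum principle.

> (MP) Suppose $v$ is bounded above, $\bar Lv\ge\lambda v$ for a constant $\lambda\ge0$, and $\limsup v\le0$ at each point of $\partial\Omega$. Then $v\le0$.

Indeed, otherwise $v-\eta r^{-1/2}$ would attain a positive interior maximum for small $\eta>0$. This is impossible because $\bar Lr^{-1/2}<0$.

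Applying (MP) to $-u$ gives $u\ge0$. Since $Lu<0$ excludes an interior minimum, $u>0$.

Let $F=h_t^2+|\nabla_\Sigma h|^2=r^2|\nabla h|^2$. At boundary points, $\limsup F\le r^2(c+r)^2$. Bochner's formula gives $\bar LF\ge2|\bar\nabla^2h|^2$, and $\bar L(h^2)=2F$.

Let $\psi(t)$ be any translate of a fixed smooth bump function with $0\le\psi\le1$ and maximum $1$. Then
$$\bar L(\psi^2F)\ge2\psi^2|\bar\nabla^2h|^2-8\psi|\psi'|\sqrt F\,|\bar\nabla^2h|-|\bar L\psi^2|F\ge-2BF,$$
with $B$ independent of the translate. So $\psi^2F+Bh^2$ is a bounded subsolution whose boundary values are bounded independently of the translate. By (MP), $F$ is bounded.

Now let $G=h_t^2+k|\nabla_\Sigma h|^2$ with $k\ge1$. Bochner's formula on $\Sigma$ gives
$$\tfrac12\bar LG\ge h_{tt}^2+\frac kd(\Delta_\Sigma h)^2+k\rho|\nabla_\Sigma h|^2.$$
Since $(D-1)h_t=-h_{tt}-\Delta_\Sigma h$, Cauchy–Schwarz yields
$$\tfrac12\bar LG\ge\frac{k(D-1)^2}{k+d}h_t^2+k\rho|\nabla_\Sigma h|^2 .$$
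We have $2(D-1)^2>D$ and $2\rho\ge D$, so $\bar LG\ge DG$ for large $k$. As $\bar Lr=Dr$, (MP) applies to $G-Cr$ with $C$ large. Hence $r^2|\nabla h|^2\le G\le Cr$, and the estimate follows. ∎

Define
$$P=\tfrac12(|\nabla u|^2-c^2)+u,\qquad\Gamma=LP.$$
The weighted Bochner formula, together with $\nabla^2h=\nabla^2u+g$ and $Lu=-N$, gives
$$\Gamma=|\nabla^2h|^2+\alpha\frac{h_r^2}{r^2}+\frac1{r^4}\big(\mathrm{Ric}_\Sigma-(D-1)g_\Sigma\big)(\nabla_\Sigma h,\nabla_\Sigma h). \tag{5}$$

Fix a smooth $\zeta_1$ with $0\le\zeta_1\le1$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Write $\zeta=\zeta_1(r/\varepsilon)$.

**Lemma 3.** *The function $\zeta^2u\Gamma$ is $\mu$-integrable, and $\int_\Omega\zeta^2u\Gamma\,d\mu\to0$ as $\varepsilon\to0$.*

*Proof.* All integrals are over $\Omega$ with respect to $\mu$. Choose a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$. Put $\Phi_j(\tau)=\Phi(j\tau)/j$. Then $\Phi_j(u)\uparrow u$, and both $\zeta^2\Phi_j(u)$ and $\zeta^2\Phi_j'(u)$ have compact support in $\Omega$.

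Testing the equation gives
$$\int\zeta^2\Phi_j''(u)|\nabla u|^2=\int\Phi_j'(u)\big(N\zeta^2-\langle\nabla u,\nabla\zeta^2\rangle\big),$$
which is bounded in $j$. The integrand on the left is supported in $\{r\ge\varepsilon,\ u\le2/j\}$, and these sets approach $\partial\Omega$. Hence, for fixed $\varepsilon$ and any $f$ tending to $0$ at every point of $\partial\Omega$,
$$\lim_{j\to\infty}\int f\,\zeta^2\Phi_j''(u)|\nabla u|^2=0. \tag{6}$$

Consider the Pohozaev field
$$Z=\big(ru_r+(N-1)u\big)\nabla u+\Big(Nu-\tfrac12(|\nabla u|^2+c^2)\Big)r\partial_r .$$
Using $\nabla(r\partial_r)=\mathrm{Id}$ and $\operatorname{div}_\mu(r\partial_r)=N$, one computes
$$\operatorname{div}_\mu Z=NP,\qquad\langle Z,\nabla u\rangle=(N-1)u|\nabla u|^2+ru_r\big(P+(N-1)u\big).$$
Since $c>0$, the quotient $\langle Z,\nabla u\rangle/|\nabla u|^2$ is defined near $\partial\Omega$ and tends to $0$ there.

Test $\operatorname{div}_\mu Z=NP$ against $\zeta^2\Phi_j'(u)$ and let $j\to\infty$. By (6) and Lemma 2,
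$$N\int\zeta^2P=-\int\langle Z,\nabla\zeta^2\rangle=O(\varepsilon^{N-3/2}). \tag{7}$$

Next, two integrations by parts give
$$\int\zeta^2\Phi_j(u)\Gamma=\int P\Big[\zeta^2\Phi_j''|\nabla u|^2-N\zeta^2\Phi_j'+2\Phi_j'\langle\nabla u,\nabla\zeta^2\rangle+\Phi_jL\zeta^2\Big].$$
By (5), $\Gamma$ is bounded below on $\Omega\cap\{r\ge\varepsilon\}$. So we may use monotone convergence on the left, and (6) and dominated convergence on the right. This proves integrability and gives
$$\int\zeta^2u\Gamma=-N\int\zeta^2P+\int P\big(2\langle\nabla u,\nabla\zeta^2\rangle+uL\zeta^2\big).$$
By Lemma 2, the last integral is $O(\varepsilon^{N-3})$. The claim follows from (7) and $N>3$. ∎

## 4. Proof of Theorem A

Set
$$z=\frac u{r^2},\qquad m=r^2|\nabla z|_g,\qquad\xi=\frac{|\nabla_\Sigma u|}{r}.$$
By Sard's theorem, almost every $\lambda>0$ is a regular value of $z$. For such $\lambda$, the level set $M_\lambda=\{z=\lambda\}$ is a smooth hypersurface. Since $u\to0$ at $\partial\Omega$, its intersection with $\{r\ge\varepsilon\}$ is compact.

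We regard $M_\lambda$ as a hypersurface of the cylinder, with $\nu$ pointing along $\bar\nabla z$, and use the notation of Section 2.

**Step 1: a pointwise bound.** We claim that on $M_\lambda$
$$r^2\Gamma\ge2|\nabla^{M}m|_{\bar g}^2+m^2Q. \tag{8}$$

Let $w=u-\lambda r^2$. On $M_\lambda$ we have $w=0$, $|\nabla w|_g=m$, $w_r=mq$ and $\xi=ms$. Also
$$\nabla^2h=\nabla^2w+(1+2\lambda)g,\qquad \eta:=\frac{h_r}r=\frac{mq}r+1+2\lambda .$$
The shape operator of $M_\lambda$ for $g=e^{2t}\bar g$ is $(A+qI)/r$. So the tangential block of $\nabla^2h$ is $\frac mrA+\eta I$, and
$$\Big|\frac mrA+\eta I\Big|^2+\alpha\eta^2=\frac{m^2}{r^2}|A|^2+2\frac mrH\eta+D\eta^2\ge\frac{m^2}{r^2}\Big(|A|^2-\frac{H^2}D\Big).$$
The mixed tangential–normal entries contribute $2r^{-2}|\nabla^Mm|_{\bar g}^2$ to $|\nabla^2h|^2$.

Finally, $\nabla_\Sigma h$ is the $\Sigma$-component of $\bar\nabla w=rm\,\nu$. Thus the last term of (5) equals $m^2r^{-2}(\mathcal R-(D-1)s^2)$. Adding the three contributions proves (8).

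**Step 2: integration over a level set.** Apply Proposition 1 with $\varphi=\zeta\sqrt m$. We have
$$|\nabla^M\varphi|^2\le\frac{\zeta^2|\nabla^Mm|^2}{2m}+\frac{2r^2\zeta_r^2\xi^2}{m}.$$
Combining this with (8) and $s=\xi/m$ gives
$$\int_{M_\lambda}\big(\zeta^2\Gamma+2\zeta_r^2\xi^2\big)\frac{r^{D+4}}m\ \ge\ \frac{3\alpha}{4D}\int_{M_\lambda}\frac{\zeta^2\xi^4}{r^2m^2}\cdot\frac{r^{D+4}}m . \tag{9}$$

**Step 3: integration over the levels.** We have $d\mu=r^{D+1}dV_{\bar g}$ and $|\bar\nabla z|_{\bar g}=m/r$, and $u=\lambda r^2$ on $M_\lambda$. The coarea formula therefore reads
$$\int_{\{m>0\}}uf\,d\mu=\int_0^\infty\lambda\int_{M_\lambda}f\,\frac{r^{D+4}}m\,d\lambda ,$$
whenever $uf$ is nonnegative or integrable.

Where $m=0$ we have $\xi=0$, and so $\Gamma\ge0$ by (5). Multiplying (9) by $\lambda$ and integrating, we obtain
$$\frac{3\alpha}{4D}\int_{\{m>0\}}\frac{\zeta^2u\,\xi^4}{r^2m^2}\,d\mu\le\int_\Omega\zeta^2u\Gamma\,d\mu+2\int_\Omega u\,\zeta_r^2\xi^2\,d\mu .$$
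As $\varepsilon\to0$, the first term on the right tends to $0$ by Lemma 3. The second is $O(\varepsilon^{N-3})$ by Lemma 2. Fatou's lemma gives $\xi\equiv0$ in $\Omega$.

**Step 4: conclusion.** Now (5) gives $\Gamma\ge\alpha h_r^2/r^2$. Lemma 3 and Fatou's lemma then give $h_r\equiv0$, so $h$ is locally constant.

On each component $\Omega'$ of $\Omega$ we thus have $u=(R^2-r^2)/2$ for some $R>0$. Positivity and (1) give $\Omega'\subset\{r<R\}$ and $\partial\Omega'\subset\{r=R\}$. Since $\{r<R\}$ is connected, $\Omega'=\{r<R\}$. The gradient condition forces $R=c$, so $\Omega=\{r<c\}$.

In the model case $\mathrm{Ric}_\Sigma=(d-1)(1-\gamma)^{-2}g_\Sigma$. Thus (3) is equivalent to $(1-\gamma)^2\le d/D$, that is, to $\gamma\ge\gamma_*$. ∎

## 5. Non-radial solutions

We use bifurcation and Lyapunov–Schmidt reduction. For their use in other overdetermined problems, see [6, 10].

### 5.1 Set-up

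In the model case put $\kappa=(1-\gamma)^{-2}$, and allow any $N>5/2$. Then
$$\bar L=\partial_t^2+(N-2)\partial_t+\kappa\Delta_{\mathbb S^d}.$$
Let $\mathcal X\subset C^{2,1/2}(\mathbb S^d)$ and $\mathcal Y\subset C^{1,1/2}(\mathbb S^d)$ be the subspaces of functions invariant under rotations fixing $e_1$.

For $\phi\in\mathcal X$, let $\Omega_\phi=\{(t,\omega):t<\phi(\omega)\}$. Let $h$ be the bounded solution of $\bar Lh=0$ in $\Omega_\phi$ with $h=r^2/2$ on the boundary, and let $u=h-r^2/2$. Define
$$\mathcal F(N,\kappa,\phi)=\tfrac12\big(|\nabla u|_g^2-1\big)\big|_{t=\phi(\omega)}\in\mathcal Y .$$
Every zero of $\mathcal F$ gives a Serrin pair.

The map $\mathcal F$ is well defined and smooth. To see this, write $h=e^{-t/2}v$. The equation becomes
$$v_{tt}+(N-3)v_t+\kappa\Delta_{\mathbb S^d}v-\tfrac{2N-5}4v=0.$$
The substitution $t'=t-\phi(\omega)$ transfers it to the fixed half-cylinder $\{t'\le0\}$. The resulting operator is uniformly elliptic and has a negative constant zeroth-order coefficient. Its coefficients are independent of $t'$ and depend smoothly, in $C^{0,1/2}$, on $(N,\kappa,\phi)$.

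By the maximum principle and Schauder theory, its Dirichlet problem is an isomorphism between the uniform Hölder spaces. So $v$ depends smoothly on the parameters. Since $h=O(r^{-1/2})=o(r^{2-N})$, comparison with $\max e^{2\phi}/2+\eta r^{2-N}$, $\eta\downarrow0$, gives $|h|\le\max e^{2\phi}/2$.

Near the vertex, $h$ expands in terms $r^{\sigma_k}Y_k$. Here $Y_k$ is a spherical harmonic of degree $k$, and $\sigma_k\ge0$ solves
$$\sigma_k(\sigma_k+N-2)=\kappa\,k(k+d-1). \tag{10}$$
With interior estimates this gives
$$|\nabla h|_g\le Cr^{\sigma_1-1}, \tag{11}$$
locally uniformly in the parameters. Hence $u$ has finite energy. Cutting off at the vertex, using $N>2$, shows that $u\in W_0^{1,2}(\Omega_\phi,\mu)$.

### 5.2 Proof of Theorem B

Fix $N>n$. We have $\mathcal F(N,\kappa,0)=0$ for all $\kappa$, with $h\equiv1/2$. In general,
$$2\mathcal F+1=e^{-2\phi}\big((h_t-e^{2\phi})^2+\kappa|\nabla_{\mathbb S^d}h|^2\big).$$
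Differentiating at $\phi=0$ gives $\partial_\phi\mathcal F=I-\Lambda_\kappa$, where $\Lambda_\kappa Y_k=\sigma_kY_k$.

The Dirichlet-to-Neumann operator $\Lambda_\kappa$ is self-adjoint and elliptic of order one. So $I-\Lambda_\kappa:\mathcal X\to\mathcal Y$ is Fredholm, and its range is the $L^2$-orthogonal complement of its kernel.

At $\kappa_*=D/d$, (10) gives $\sigma_0=0$, $\sigma_1=1$, and $\sigma_k>1$ for $k\ge2$. Thus the kernel is spanned by $\omega_1$, and the range has codimension one. Moreover,
$$\partial_\kappa\partial_\phi\mathcal F[\omega_1]=-(\partial_\kappa\sigma_1)\,\omega_1$$
is not in the range, because $\partial_\kappa\sigma_1>0$.

These are the hypotheses of the Crandall–Rabinowitz theorem [4, Theorem 1.7]. It provides a continuous curve of zeros $(\kappa(\tau),\phi_\tau)$ with $\kappa(0)=\kappa_*$ and $\phi_\tau=\tau\omega_1+o(\tau)$.

For small $\tau\ne0$, $\phi_\tau$ is nonconstant, so Theorem A forces $\kappa(\tau)<\kappa_*$. By continuity, $\kappa(\tau)$ takes every value in some interval $(\kappa_0,\kappa_*)$. Since $\gamma=1-\kappa^{-1/2}$, the theorem follows. ∎

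### 5.3 Proof of Theorem C

Take $\kappa=1$, and let $B_p$ be the unit ball centred at $pe_1$. We first show that the continuous function
$$J(p)=\int_{B_p}\frac{x_1}{|x|^2}\Big((n+1)|x-pe_1|^2-(n-1)\Big)dx$$
changes sign in $(0,1)$.

Clearly $J(0)=0$. Since $\log|x|\in W^{2,1}_{\rm loc}$ and $\Delta\log|x|=(n-2)|x|^{-2}$,
$$J'(0)=\frac{n-2}n|\mathbb S^d|\Big(\frac{n+1}n-\frac{n-1}{n-2}\Big)=-\frac{2|\mathbb S^d|}{n^2}<0 .$$
For $p=1$ the ball is $\{0<r<2\omega_1\}$. The moments $m_k=\int_{\{\omega_1>0\}}\omega_1^k\,d\omega$ satisfy $m_{n+2}=\frac{n+1}{2n}m_n$. Hence
$$J(1)=2^n\Big(\frac{m_n}{n-1}-\frac{2m_{n+2}}n\Big)=\frac{2^nm_n}{n^2(n-1)}>0 .$$
Fix $0<p_1<p_2<1$ with $J(p_1)<0<J(p_2)$.

**Reduction to one equation.** For $p\in[p_1,p_2]$, write $B_p\setminus\{0\}=\Omega_{\phi_p}$. When $\alpha=0$ the origin is a removable singularity. Thus $u=(1-|x-pe_1|^2)/2$ and $\mathcal F(n,1,\phi_p)=0$.

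A variation $\dot\phi$ has normal velocity $\psi=(x\cdot\nu)\dot\phi$, where $\nu$ is the outer normal and $x\cdot\nu>0$. The shape derivative of $u$ is the harmonic extension of $\psi$. So the derivative of $\mathcal F$ is $\psi-\Lambda\psi$, where $\Lambda$ is the Dirichlet-to-Neumann operator of $B_p$, with eigenvalues $0,1,2,\dots$.

The kernel in $\mathcal X$ is therefore spanned by $\partial_p\phi_p$. A complement of the range is spanned by $\chi_p$, the function $\nu_1|_{\partial B_p}$ written in the variable $\omega$.

Apply the implicit function theorem, uniformly for $p\in[p_1,p_2]$, to
$$\mathcal F(n+\alpha,1,\phi)=\ell\chi_p,\qquad\int_{\mathbb S^d}(\phi-\phi_p)\,\partial_p\phi_p=0 .$$
For small $|\alpha|$ we obtain a solution $(\phi,\ell)\in\mathcal X\times\mathbb R$. It is continuous in $(\alpha,p)$ and equals $(\phi_p,0)$ at $\alpha=0$. It remains to choose $p$ so that $\ell=0$.

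**Solving the reduced equation.** The equation for $u$ implies
$$\operatorname{div}\Big(|x|^\alpha\big[2u_{x_1}\nabla u-(|\nabla u|^2-2Nu+1)e_1\big]\Big)=-\alpha|x|^{\alpha-2}x_1\big(|\nabla u|^2-2Nu+1\big).$$
For small $|\alpha|$ we have $\sigma_1\ge3/4$, so (11) gives $|\nabla u|^2\le C|x|^{-1/2}$. The flux through small spheres about the origin therefore tends to zero. Integrating over $\Omega_\phi$ yields
$$2\ell\int_{\partial\Omega_\phi}|x|^\alpha\chi_p\nu_1=-\alpha\int_{\Omega_\phi}|x|^{\alpha-2}x_1\big(|\nabla u|^2-2Nu+1\big)dx .$$

As $\alpha\to0$, the boundary integral tends to $\int_{\partial B_p}\nu_1^2>0$. The integral on the right tends to $J(p)$ by dominated convergence, since its integrand is bounded by $C|x|^{-2}$.

Hence, for small $\alpha\neq0$, the numbers $\ell(\alpha,p_1)$ and $\ell(\alpha,p_2)$ have opposite signs. So $\ell(\alpha,p)=0$ for some $p\in(p_1,p_2)$. The corresponding $\phi$ is close to $\phi_p$ with $p\ge p_1>0$, and is therefore nonconstant. ∎
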